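\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\de{\delta}
\def\ep{\varepsilon} \def\l{\lambda} \def\ee{\emptyset}
\def\ot{\otimes} \def\ho{\hat{\omega}} \def\oX{\overline{X}}
\def\C{{\bf C}} \def\Z{{\bf Z}} \def\A{{\cal A}}
\def\cO{{\cal O}} \def\cE{{\cal E}} \def\bE{\overline{\cal E}}
\def\Ml{{\cal M}_\lambda({\cal A})} \def\Ql{Qui_\lambda({\cal A})}
\def\gr{{\rm gr}\,}
\newcommand{\sub}[1]{\bigskip\noindent{\large\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Khoroshkin--Schechtman theorem
on non-resonance $D$-modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
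\end{center}
\bigskip

\section{Introduction}

This note gives a short proof of a theorem of Khoroshkin and Schechtman
\cite[Theorem 4.1]{KS}, which describes by quivers a category of regular
holonomic $D$-modules attached to a weighted arrangement of affine
hyperplanes. The statement is Theorem \ref{main} below. It needs only the first
of the two non-resonance conditions of \cite{KS}.

We show that submodules of quiver $D$-modules come from subquivers, and that
every weighted $D$-module is a subquotient of a quiver $D$-module. No inverse
functor is constructed, and no specialization or gluing datum of a quiver
$D$-module is computed. We use the general theory of holonomic $D$-modules
\cite{HTT} and the classical description of the cohomology of an arrangement
complement, but no result of \cite{Kh,KS,KV}.

\section{Arrangements and their quivers}

\sub{2.1.} Let $\A$ be a finite set of affine hyperplanes $H_i=\{\ell_i=0\}$ in
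$X=\C^N$. Their nonempty intersections are denoted by $\oX_\a$, with
$\oX_\ee=X$. The stratum $X_\a$ is obtained from $\oX_\a$ by removing the
hyperplanes that do not contain it. The indices $\a$ are called vertices. Put
$|\a|={\rm codim}\,X_\a$. We write $\a\ge\b$ if $\oX_\a\supset\oX_\b$, and
$\a\to\b$ if moreover $|\b|=|\a|+1$. In the latter case $\a$ and $\b$ are
called neighbours.

Let $\b$ be a common neighbour of two vertices $\a\ne\a'$. If $\oX_\a$ and
$\oX_{\a'}$ meet, then $\oX_\b$ contains their intersection. If they do not,
they are parallel hyperplanes of $\oX_\b$.

\begin{definition}
A quiver is a finite-dimensional space $V=\bigoplus_\a V_\a$ with maps
$A_{\b,\a}:V_\a\to V_\b$, one for each ordered pair of neighbours, such that
\begin{equation}\label{rel}
\sum_\b A_{\a',\b}A_{\b,\a}=0\qquad\mbox{if }\ \a\ne\a'\ \mbox{ and }\
\oX_\a\cap\oX_{\a'}\ne\ee .
\end{equation}
Morphisms are graded linear maps commuting with all $A_{\b,\a}$.
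\end{definition}

\noindent{\bf Remark.} These are the relations listed in the remark after
Definition 2.1 of \cite{KS}, and they are those of \cite{KV}. No relation may
be imposed on parallel strata. Otherwise, for two points of $\C$ with nonzero
weights, all weighted quivers of Section 4 would have $V_\ee=0$.
\medskip

We let $A=A^++A^-$ be the sum of all $A_{\b,\a}$, where $A^+$ raises the
codimension and $A^-$ lowers it. For $\a\to\b$ we put
$A_\a^\b=A_{\a,\b}A_{\b,\a}$.

\sub{2.2.} We need two consequences of (\ref{rel}). Fix a vertex $\g$. Let
$\pi$ be the projection of $V$ onto $V^\g=\bigoplus_{\a\ge\g}V_\a$, and let $S$
be the operator $(\pi A)^2$ on $V^\g$.

\begin{proposition}\label{S}
The operator $S$ preserves each $V_\a$, $\a\ge\g$. Each of its eigenvalues is an
eigenvalue of $\sum_{\b:\,\a\to\b\ge\g}A_\a^\b$ for some $\a\ge\g$.
\end{proposition}

\pf For $\a,\a'\ge\g$, relation (\ref{rel}) involves only vertices $\b\ge\g$.
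This gives the first assertion. Since $S$ commutes with $\pi A$, it now commutes
with each block of $\pi A$. Given an eigenvalue, choose an eigenvector
$v\in V_\a$ for it with $|\a|$ minimal. Then $A^-v=0$, so
$Sv=\sum_{\a\to\b\ge\g}A_\a^\b v$. \epf

\begin{proposition}\label{W}
Let $u\in V_\g$ satisfy $A^-u=0$ and $A_\g^\b u\in\C u$ for all $\g\to\b$. Then
the spaces defined recursively by
$$W_\g=\C u,\qquad W_\b=\sum_{\a\to\b}A_{\b,\a}W_\a\quad(\b\ne\g)$$
form a subquiver $W$, and $W_\b=0$ unless $\b\le\g$.
\end{proposition}

\pf Only the inclusions $A_{\a',\b}W_\b\subset W$ for $\a'\to\b$ need proof. They
hold for $\b=\g$. For other $\b$ we use induction on $|\b|$, and consider
$y=A_{\a',\b}A_{\b,\a}x$ with $\a\to\b$ and $x\in W_\a$.

If $\a'\ne\a$, then $y=-\sum A_{\a',\de}A_{\de,\a}x$ by (\ref{rel}), where
$\de\to\a$ and $\de\to\a'$. So $y\in W$ by induction. If $\a'=\a=\g$, then
$y\in\C u$. If $\a'=\a\ne\g$, we may assume $x=A_{\a,\de}x'$ with $\de\to\a$ and
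$x'\in W_\de$. Then $A_{\b,\a}x=-\sum_{\a''\ne\a}A_{\b,\a''}A_{\a'',\de}x'$, and
the first case applies to each term. \epf

\section{The $D$-module of a quiver}

\sub{3.1.} Let $D$ be the ring of polynomial differential operators on $X$.
Modules on affine varieties are identified with their global sections. Let
$T_\a\subset D$ be spanned by the constant vector fields $\xi$ parallel to
$X_\a$ and the affine functions $f$ vanishing on $X_\a$. This space has
dimension $N$, and its elements commute.

Let $\Lambda$ be the exterior algebra of constant forms on $X$. For each $\a$
choose $\ho_\a\in\Lambda$ spanning the top exterior power of the conormal space
of $X_\a$. Define operators $c(t)$ on $\Lambda$, linear in $t$, by
$c(\xi)=i_\xi$ and $c(f)=df\wedge{}$. The operators $c(t)$, $t\in T_\a$,
anticommute and kill $\ho_\a$. For a neighbour $\b$ of $\a$ we have
$$c(t)\,\ho_\b=c_\b(t)\,\ho_\a\qquad(t\in T_\a),$$
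where $c_\b$ is a nonzero linear form on $T_\a$ with kernel $T_\a\cap T_\b$. It
vanishes on functions if $\a\to\b$, and on vector fields if $\b\to\a$.

\begin{definition}
The module $EV$ is the quotient of $D\ot V$ by the submodule generated by the
elements
$$r(t,v)=t\ot v-\sum_\b c_\b(t)\ot A_{\b,\a}v,\qquad t\in T_\a,\ v\in V_\a .$$
\end{definition}

These are the relations (3.1), (3.2) of \cite{KS}, once the forms $\omega_\a$
used there are normalized so that $\ho_\a\wedge\omega_\a$ is a fixed volume
form. Put $[v]=\ho_\a\ot v$ for $v\in V_\a$, and extend this linearly to $V$.
Then $\ho_\a\ot r(t,v)=t[v]-c(t)[Av]$, so in $\Lambda\ot EV$ the relations read
\begin{equation}\label{E}
\xi[v]=i_\xi[A^+v],\qquad f[v]=df\wedge[A^-v]\qquad(\xi,f\in T_\a,\ v\in V_\a).
\end{equation}

Give functions degree $0$, vector fields degree $2$, and $V_\a$ degree $|\a|$.
This defines increasing filtrations on $D$, on $D\ot V$ and on $EV$, with
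$\gr D=\C[T^*X]$. Let $Y_\a\subset T^*X$ be the conormal bundle of $\oX_\a$. The
next statement is a version of \cite[Proposition 3.1]{KS}.

\begin{proposition}\label{gr}
We have $\gr EV=\bigoplus_\a\C[Y_\a]\ot V_\a$. Consequently the functor $E$ is
exact, $V$ embeds in $EV$, and $EV$ is holonomic with characteristic variety
$\bigcup_{V_\a\ne0}Y_\a$.
\end{proposition}

\pf Let $t,t'\in T_\a$ and $v\in V_\a$. For each neighbour $\b$ put
$t_\b=c_\b(t)t'-c_\b(t')t\in T_\a\cap T_\b$. We claim that in $D\ot V$
\begin{equation}\label{syz}
t\,r(t',v)-t'\,r(t,v)=\sum_\b r(t_\b,A_{\b,\a}v).
\end{equation}
The left side equals $\sum_\b t_\b\ot A_{\b,\a}v$. For $y\in V_\b$ we have
$$\ho_\a\ot\bigl(t_\b\ot y-r(t_\b,y)\bigr)=c(t)c(t')[Ay].$$
Indeed, both sides are alternating in $t,t'$, so we may take $t'$ in the
hyperplane $T_\a\cap T_\b$. Then $t_\b=c_\b(t)t'$, and it remains to apply $c(t)$
to the equality $\ho_\b\ot(t'\ot y-r(t',y))=c(t')[Ay]$. Thus (\ref{syz}) amounts
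to $c(t)c(t')[A^2v]=0$. This holds because, by (\ref{rel}), $A^2v$ has components
only at strata equal or parallel to $X_\a$, and $c(t')$ kills their forms $\ho$.

Choose bases of the $V_\a$, and bases of the $T_\a$ consisting of functions and
vector fields. Let $r_j$ be the resulting elements $r(t,v)$. Their symbols are
$\sigma(t)\ot v$. For fixed $\a$ the $\sigma(t)$ form a regular sequence that
generates the ideal of $Y_\a$. So the syzygies of the $\sigma(r_j)$ are generated
by the Koszul ones. These lift to the identities (\ref{syz}), in which each term
on the right has degree less than $\deg t+\deg t'+|\a|$.

Write a nonzero relation as $x=\sum P_jr_j$ with $n=\max(\deg P_j+\deg r_j)$
minimal. If $\deg x<n$, the terms of degree $n$ give a syzygy of the symbols, and
subtracting its lift lowers $n$. Hence $\deg x=n$, and $\sigma(x)$ is a
combination of the $\sigma(r_j)$. This proves the formula for $\gr EV$. The
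other assertions follow, since the filtration is bounded below and its even
steps form a good filtration in the usual sense. \epf

\sub{3.2. Localization at a stratum.}
\medskip

The following notation depends on a vertex $\g$. Let
$g=\prod_{H_i\not\supset X_\g}\ell_i$. The open set $U_\g=\{g\ne0\}$ is the union
of the strata $X_\a$, $\a\ge\g$. Choose affine coordinates $(z,w)$ with
$\oX_\g=\{w=0\}$, and put
$$\cO=\C[U_\g],\qquad J=(w)\subset\cO,\qquad K=\cO/J=\C[X_\g],\qquad
\theta=\sum_j w_j\partial_{w_j}.$$
For a $D_{U_\g}$-module $M$ let $M^J=\{m:Jm=0\}$. Kashiwara's lemma
\cite[\S1.6]{HTT} says that $M\mapsto M^J$ is an equivalence from the modules
supported on $X_\g$ to $D_{X_\g}$-modules, and that such a module equals
$\C[\partial_w]\ot M^J$. The operator $\theta$ acts on $M^J$ by $-|\g|$. Hence
on a module supported on $X_\g$ it is diagonalizable, with integer eigenvalues
$\le-|\g|$. The inverse equivalence, with values regarded as $D$-modules, is the
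direct image $j_{\g*}$ from $X_\g$ to $X$.

Suppose that a holonomic $D$-module $M$ has characteristic variety in
$\bigcup Y_\a$. This variety is then a union of some $Y_\a$, so the support of
$M$ is a union of some $\oX_\a$. We call $\g$ a {\it leading vertex} of $M$ if
$\oX_\g$ is an irreducible component of the support. In that case $M[g^{-1}]$ is
a nonzero $D_{U_\g}$-module supported on $X_\g$.

Let $\cE=EV[g^{-1}]$, and let $G_n\subset\cE$ be the localized filtration. In
$\gr\cE$ only the summands with $\a\ge\g$ survive. Thus $V^\g$ generates $\cE$
over $D_{U_\g}$, and
\begin{equation}\label{drop}
V_\b\ \mbox{ maps into }\ G_{|\b|-1}\qquad\mbox{if }\ \b\not\ge\g .
\end{equation}
Reducing modulo $J$ we get
\begin{equation}\label{bar}
\bE:=\bigoplus_n G_n/(JG_n+G_{n-1})
=\bigoplus_{\a\ge\g,\ k\ge0}K\ot{\rm Sym}^k(X/\oX_\a)\ot V_\a .
\end{equation}
Here $X/\oX_\a$ is the normal space, and the summand $(\a,k)$ has degree
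$2k+|\a|$.

\begin{proposition}\label{euler}
The operator $\theta$ preserves each $G_n$. It acts on the summand $(\a,k)$ of
$\bE$ as $S-k-|\a|$.
\end{proposition}

\pf On $\Lambda\ot\cE$ let $d$ be the de Rham differential and
$\iota=\sum_j i_{\partial_{w_j}}\ot w_j$ the contraction with $\theta$. For
$v\in V_\a$, $\a\ge\g$, we have
\begin{equation}\label{cartan}
d[v]=[A^+v],\qquad \iota[v]=[A^-v].
\end{equation}
In the first formula both sides are $(|\a|+1)$-forms divisible by $\ho_\a$, and
by (\ref{E}) they have the same contraction with each $\xi\in T_\a$. In the
second both sides are $(|\a|-1)$-forms in the conormal directions of $X_\a$.
They have the same product with each $df$, $f\in T_\a$, because $\iota(df)=f$
and $df\wedge[v]=0$ give $df\wedge\iota[v]=f[v]$.

Put $a=|\a|$. Cartan's formula gives
$$(\theta+a)[v]=(d\iota+\iota d)[v]=[A^+A^-v]+\iota[A^+v].$$
By (\ref{drop}), the components of $A^+A^-v$ outside $V^\g$ lie in $G_{a-1}$. The
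components of $A^+v$ outside $V^\g$ lie in $G_a$, so they contribute an element
of $\Lambda\ot JG_a$. By (\ref{cartan}) the remaining terms add up to $[Sv]$.
Hence
$$\theta v\equiv(S-a)v\pmod{JG_a+G_{a-1}} .$$
The space $G_n$ is spanned by the elements $hpv$, where $h\in\cO$,
$p\in\C[\partial_w]$ is homogeneous of degree $k$, $v$ is as above, and
$2k+a\le n$. We have $\theta hpv=\theta(h)pv+hp(\theta-k)v$ with
$\theta(h)\in J$. The proposition follows. \epf

Put $V_\g^0=V_\g\cap\ker A^-$. For $\g\to\b$ let $\ell_\b$ be one of the $\ell_i$
with $H_i\cap\oX_\g=\oX_\b$, and let $e_\b$ be the form $d\log\ell_\b$ on $X_\g$.

\begin{proposition}\label{conn}
The operators $A_\g^\b$ preserve $V_\g^0$. The space $K\ot V_\g^0$ is a
$D_{X_\g}$-submodule of $\cE^J$, with connection
$\nabla v=\sum_{\g\to\b}e_\b\ot A_\g^\b v$ for $v\in V^0_\g$.
\end{proposition}

\pf By (\ref{E}) the ideal $J$ kills $V_\g^0$, and by (\ref{bar}) the map
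$K\ot V_\g^0\to\cE^J$ is injective. For $v\in V_\g^0$, relation (\ref{rel}) gives
$A^-A_{\b,\g}v=A_\g^\b v$. As $(A^-)^2=0$, this vector lies in $V_\g^0$. The
second relation (\ref{E}) now gives
$[A_{\b,\g}v]=d\log\ell_\b\wedge[A_\g^\b v]$, and the first one gives the formula
for $\nabla$. \epf

\section{Weighted categories of quivers and $D$-modules}

\sub{4.1. Weighted quivers.}
\medskip

Fix weights $\l_i\in\C$ of the hyperplanes. For $\a\ge\g$ let $\l_{\a,\g}$ be the
sum of the $\l_i$ over the $H_i$ that contain $X_\g$ but not $X_\a$. Grouping
these hyperplanes by their intersections with $\oX_\a$, we get
\begin{equation}\label{add}
\l_{\a,\g}=\sum_{\b:\,\a\to\b\ge\g}\l_{\a,\b}.
\end{equation}

\begin{definition}
The category $\Ql$ consists of the quivers in which every $V_\a$ has a basis
making all the operators $A_\a^\b-\l_{\a,\b}$, $\a\to\b$, strictly upper
triangular.
\end{definition}

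This category is closed under direct sums, subquivers and quotients.

\sub{4.2. Weighted $D$-modules.}
\medskip

Let $L_\a$ be the rank one connection on $X_\a$ generated by
$\prod_{H_i\not\supset X_\a}\ell_i^{\l_i}$. Its connection form is
$\sum_{\a\to\b}\l_{\a,\b}\,d\log\ell_\b$. We call a $D_{X_\a}$-module a
{\it weighted connection} if it has a finite filtration with factors isomorphic
to $L_\a$.

Let ${\cal M}(\A)$ be the category of regular holonomic $D$-modules with
characteristic variety in $\bigcup Y_\a$. Choose an affine function $f_\a$ that
vanishes on $X_\a$ and does not vanish identically on any $X_\b$, $\b>\a$. For
$M\in{\cal M}(\A)$ the vanishing cycles $\Phi_{f_\a}(M)$, restricted to $U_\a$,
are supported on $X_\a$. Let $\Phi_\a M$ be the corresponding $D_{X_\a}$-module.
In particular $\Phi_\ee M=M|_{X_\ee}$.

\begin{definition}
The category $\Ml$ is the full subcategory of those $M\in{\cal M}(\A)$ for which
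all $\Phi_\a M$ are weighted connections.
\end{definition}

Vanishing cycles enter only in the next proposition, through four standard
properties that follow from their definition by the $V$-filtration \cite{Ka2}.
The functor $\Phi_f$ is exact. It commutes with smooth pull-back. It commutes
with tensor product by a flat vector bundle. It is the identity on modules
supported on $\{f=0\}$.

\begin{proposition}\label{serre}
{\em (i)} The category $\Ml$ is closed under subquotients and extensions of
$D$-modules.

{\em (ii)} If $\g$ is a leading vertex of $M\in\Ml$, then $M[g^{-1}]=j_{\g*}C$ for
a weighted connection $C$.

{\em (iii)} If $C$ is a weighted connection on $X_\g$, then $j_{\g*}C\in\Ml$.
\end{proposition}

\pf Part (i) holds because ${\cal M}(\A)$ has these properties, $\Phi_\a$ is
exact and $L_\a$ is simple. In (ii) take $C=\Phi_\g M$.

In (iii) we may assume $C=L_\g$. The module $M=j_{\g*}L_\g$ is regular holonomic,
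and it vanishes on $U_\a$ unless $\a\le\g$. For $\a\le\g$ let
$p:U_\a\to X/\oX_\a$ be the projection. Separating the hyperplanes that contain
$X_\a$ from the others, we get
$$M|_{U_\a}=\Bigl(\cO_{U_\a}\prod_{H_i\not\supset X_\a}\ell_i^{\l_i}\Bigr)\ot p^*M',$$
where $M'$ is the analogous module for the central arrangement in $X/\oX_\a$. So
the characteristic variety of $M$ over $X_\a$ lies in $Y_\a$. Since $f_\a$
factors through $p$, the module $\Phi_\a M$ is a direct sum of copies of $L_\a$.
\epf

\begin{definition}
The weights are {\bf non-resonance} if
\begin{equation}\label{nr}
\l_{\a,\g}\notin\Z\setminus\{0\}\qquad\mbox{for all }\ \a\ge\g .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
If the weights are non-resonance, then $V\mapsto EV$ is an equivalence from
$\Ql$ onto $\Ml$.
\end{theorem}

Condition (\ref{nr}) is the first of the two conditions in
\cite[Definition 4.4]{KS}. The second, on differences of the numbers
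$\l_{\a,\g}$, will not be used. In \cite{KS} the symbol $\l_{\a,\g}$ is
introduced for arrows, while the conditions are stated for arbitrary vertices.
They must indeed be imposed on more than arrows, as the remark in 5.2 shows.

The case of zero weights goes back to \cite{Kh}. The argument of \cite{KS}
computes specializations of quiver $D$-modules and then builds an inverse
functor stratum by stratum, by comparison with Beilinson's gluing as in
\cite{Kh}. Khoroshkin and Varchenko \cite{KV} develop direct images and
specialization for quivers with more general spectra. Under non-resonance
conditions on these spectra they prove that $E$ is fully faithful, with image
closed under extensions. For normal crossings see also \cite{Z}.

The proof in Section 5 has three steps. First we determine the submodules of
$EV$, which already gives full faithfulness. This is the only step that uses
(\ref{nr}). As in \cite{KS,KV}, the condition enters through the eigenvalues of
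an Euler field, but here they are needed only on symbols. Next we extend each
weighted connection to a quiver $D$-module, without having to identify the
extension. Finally, a general lemma of Beilinson shows that every object of
$\Ml$ is a subquotient of a sum of such extensions.

\section{Subquotients of quiver $D$-modules}

\sub{5.1. Submodules.}
\medskip

In this subsection the weights are non-resonance and $V\in\Ql$. We use the
notation of 3.2. By Proposition \ref{S} and (\ref{add}), all eigenvalues of $S$
have the form $\l_{\a',\g}$ with $\a'\ge\g$. So Proposition \ref{euler} gives:
\begin{itemize}
\item[$(*)$] on the summand $(\a,k)$ of $\bE$, the operator $\theta$ is
annihilated by a polynomial with no integer root other than $-k-|\a|$.
\end{itemize}

\begin{proposition}\label{local}
{\em (i)} We have $\cE^J=K\ot V_\g^0$.

{\em (ii)} If $V_\g=\sum_{\b\to\g}A_{\g,\b}V_\b$, then the $D_{U_\g}$-module $\cE$
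has no nonzero quotient supported on $X_\g$.
\end{proposition}

\pf (i) Let $0\ne m\in\cE^J$. Its symbol in $\gr\cE$ is killed by $J$. For
$\a>\g$ the ring $\C[Y_\a][g^{-1}]$ is a domain in which the image of $J$ is
nonzero. So the symbol lies in the summand $\a=\g$, and it is a nonzero element
of some summand $(\g,k)$ of $\bE$. As $\theta m=-|\g|m$, property $(*)$ gives
$k=0$. Thus every nonzero element of $\cE^J$ has degree exactly $|\g|$.

Write $m=\sum h_iv_i+m'$, where $v_i\in V_\g$, $m'\in G_{|\g|-1}$, and the
$h_i\in\cO$ are linearly independent over $\C$ modulo $J$. For a function
$f\in T_\g$, the equation $fm=0$ gives in degree $|\g|-1$ of $\bE$
$$\sum_{\b\to\g}\sum_i c_\b(f)\,h_i\ot A_{\b,\g}v_i=0 .$$
For each $\b\to\g$ there is an $f$ with $c_\b(f)\ne0$, so all $v_i$ lie in
$V_\g^0$. Then $m'$ is an element of $\cE^J$ of degree less than $|\g|$, and
$m'=0$.

(ii) Suppose that $Q\ne0$ is such a quotient. Let $a$ be the least integer for
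which the image $P$ of $G_a$ in $Q$ is nonzero. The $\cO$-module $P$ is generated
by the images of the $V_\a$ with $\a\ge\g$ and $|\a|=a$. In particular a power of
$J$ kills $P$, so $P/JP\ne0$. As a module over $\C[\theta]$, the space $P/JP$ is
a subquotient of $Q$, so $\theta$ has on it an integer eigenvalue $\le-|\g|$. It
is also a quotient of the sum of the summands $(\a,0)$ with $|\a|=a$. By $(*)$
the eigenvalue is $-a$. Hence $a\ge|\g|$, and $G_{|\g|-1}$ maps to zero in $Q$.

For $\b\to\g$ and $v\in V_\b$, formulas (\ref{cartan}) and (\ref{drop}) now give
$0=d[v]=[A_{\g,\b}v]$ in $\Lambda\ot Q$. So $V_\g$ maps to zero as well. Since
$V^\g$ generates $\cE$, we get $Q=0$, a contradiction. \epf

\begin{proposition}\label{subs}
The module $EV$ lies in $\Ml$, and each of its submodules has the form $EW$ for
a subquiver $W\subset V$.
\end{proposition}

\pf It suffices to show that a simple submodule $M\subset EV$ lies in $\Ml$ and
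has the form $EW$. Both assertions then follow by induction on $\dim V$, because
$EV/EW=E(V/W)$.

Let $\g$ be a leading vertex of $M$. Then $M$ embeds in the simple
$D_{U_\g}$-module $M[g^{-1}]$, and $M[g^{-1}]^J$ is a simple submodule of
$\cE^J=K\ot V_\g^0$. The latter is a weighted connection by Proposition
\ref{conn}. Hence $M[g^{-1}]^J\cong L_\g$, and $M\subset j_{\g*}L_\g$ lies in
$\Ml$.

The generator of $L_\g$ corresponds to a nonzero $u\in K\ot V_\g^0$ with
$$du=-\sum_{\g\to\b}e_\b\ot(A_\g^\b-\l_{\g,\b})u .$$
In a triangular basis the coordinates of $u$ are constant, by descending
induction. Indeed, at each step the differential of a coordinate is a constant
combination of the $e_\b$, and it vanishes because an exact form has no
residues. So $u\in V_\g^0$ and $A_\g^\b u=\l_{\g,\b}u$.

Let $W$ be the subquiver of Proposition \ref{W}, and put $Q=EW/(EW\cap M)$. The
vertex $\g$ is not leading for $Q$, since $EW[g^{-1}]$ is generated by
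$u\in M[g^{-1}]$. No other vertex is leading for $Q$, by Proposition
\ref{local}(ii) applied to $W$ at that vertex. Hence $Q=0$. Thus
$0\ne EW\subset M$, and $M=EW$. \epf

\sub{5.2. The quiver of logarithmic forms.}
\medskip

Fix $\g$, and let $\ep$ run over the vertices with $\g\to\ep$. Let $R$ be the
$\C$-algebra of forms on $X_\g$ generated by the $e_\ep$. For $\a\le\g$ let
$R_\a$ be spanned by the products $e_{\ep_1}\wedge\dots\wedge e_{\ep_k}$ with
$k=|\a|-|\g|$ and $\bigcap_j\oX_{\ep_j}=\oX_\a$; in particular $R_\g=\C$. We use
the theorems of Brieskorn and Orlik--Solomon \cite{Br},
\cite[Chapters 3 and 5]{OT}:
$$R=\bigoplus_{\a\le\g}R_\a,\qquad\mbox{and }\ R\to H^\bullet(X_\g,\C)\
\mbox{ is an isomorphism.}$$
By \cite{Gr}, this cohomology is that of the algebraic de Rham complex. Note that
$e_\ep\wedge R_\a\subset R_\b$ if $\a\to\b$ and $\oX_\ep\cap\oX_\a=\oX_\b$, and
that $e_\ep\wedge R_\a=0$ if there is no such $\b$.

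The first half of the next proof recovers a theorem of Aomoto \cite{Ao}, see also
\cite{Ha}. The quiver in the second half is the Aomoto complex equipped with the
Orlik--Solomon boundary. It is a form of the quiver direct image of \cite{KV}.

\begin{proposition}\label{log}
For any weights and any weighted connection $C$ on $X_\g$, there is $V\in\Ql$
with $EV[g^{-1}]\cong j_{\g*}C$.
\end{proposition}

\pf We first show that $C=K\ot C_0$ with connection $d+\omega$, where
$\omega=\sum e_\ep\ot B_\ep$ and the $B_\ep-\l_{\g,\ep}$ are constant strictly
upper triangular matrices. For this we may twist by $L_\g^{-1}$ and assume that
the factors of $C$ are trivial. Let $0\to C'\to C\to K\to0$ be exact, where by
induction $C'=(K\ot C'_0,d+\omega')$ has the required form. The inclusion of
$(R\ot C'_0,\omega'\wedge{})$ in the de Rham complex of $C'$ is a
quasi-isomorphism, because it is one on each factor of the triangular
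filtration. If $x\in C$ lifts $1\in K$, then $\nabla x$ is a $1$-cocycle of this
de Rham complex. After changing $x$ by an element of $C'$ we have
$\nabla x\in R\ot C'_0$. Take $C_0=C'_0\oplus\C x$.

Put $V_\a=R_\a\ot C_0$ for $\a\le\g$, and $V_\a=0$ otherwise. Let
$A^+=\omega\wedge{}$. On $V_\a$ let $A^-$ be the contraction $\iota_p$ with the
Euler field of $\oX_\g$ centred at a point $p\in\oX_\a$. Since $\iota_pe_\ep=1$
for $p\in\oX_\ep$, this map does not depend on $p$, and it has components only
at neighbours of $\a$.

We have $(A^+)^2=0$ by flatness, and $(A^-)^2=0$. It remains to check
(\ref{rel}) for $|\a|=|\a'|$. Take $p\in\oX_\a\cap\oX_{\a'}$, and let $\omega_p$
be the sum of the terms of $\omega$ with $p\in\oX_\ep$. All closed strata
occurring in the relation contain $p$. So its left side is the $(\a',\a)$ block
of
$$\iota_p\circ\omega_p+\omega_p\circ\iota_p=1\ot\sum_{p\in\oX_\ep}B_\ep ,$$
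and this block is zero. Thus $V$ is a quiver.

Let $\a\to\b$, $x\in R_\a$, $\oX_\ep\cap\oX_\a=\oX_\b$ and $p\in\oX_\b$. Then
$\iota_p(e_\ep\wedge x)=x-e_\ep\wedge\iota_px$. The last term has no component in
$R_\a$, because $\oX_\ep\not\supset\oX_\a$. Hence $A_\a^\b=1\ot\sum B_\ep$, summed
over all such $\ep$. By (\ref{add}) its diagonal entries are
$\l_{\g,\b}-\l_{\g,\a}=\l_{\a,\b}$, so $V\in\Ql$.

Finally, $V^\g=V_\g^0=C_0$. So $\cE$ is supported on $X_\g$ and generated by the
submodule $K\ot V_\g^0$ of $\cE^J$, which is $C$ by Proposition \ref{conn}.
Kashiwara's lemma gives $\cE\cong j_{\g*}C$. \epf

\noindent{\bf Remark.} Theorem \ref{main} fails if the non-resonance conditions
are imposed only on arrows. Take three lines through the origin of $\C^2$, with
weights $\frac17,\frac27,\frac47$. The six arrows have weights
$\frac17,\dots,\frac67$. Let $V=R$ be the quiver constructed above from
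$C=L_\ee$, and take $\ho=1$ for the open stratum and $\ho=dx\wedge dy$ for the
origin. For $v\in V_\b$ and $H_i\supset X_\b$ we have
$v=d\log\ell_i\wedge A^-v$. So every nonzero subquiver $W$ has $W_\ee\ne0$. By the
same identity and (\ref{E}), the localization map $EV\to j_{\ee*}L_\ee$ sends
$[v]$ to $v\prod\ell_i^{\l_i}$. Let $v_x,v_y\in R$ be the products of $x$ and $y$
with $dx\wedge dy/\ell_1\ell_2\ell_3$. The element
$\partial_xv_x+\partial_yv_y$ of $EV$ is nonzero by Proposition \ref{gr}. Its
image is $\partial_x(xh)+\partial_y(yh)=0$, because $h=\prod\ell_i^{\l_i-1}$ has
degree $-2$. So the kernel of the localization map is a submodule that does not
come from a subquiver.

\sub{5.3. Reduction to the strata.}
\medskip

Here $g$ is any nonzero polynomial and $M$ is any holonomic $D$-module. For
$n\ge1$ consider the $D[s]$-module
$$M_n=M[g^{-1}][s]\,g^s\big/(s^n).$$
It is an iterated extension of $M_1=M[g^{-1}]$. The next proposition is a weak
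form of Beilinson's construction \cite{Be}, see also \cite{Re}. We include a
proof.

\begin{proposition}\label{beil}
There is an integer $k\ge0$ with the following properties.

{\em (i)} If $F$ is a holonomic $D$-module with $F[g^{-1}]\cong M_{n+k}$, then
$M_n$ is a subquotient of $F$.

{\em (ii)} The module $M$ is a subquotient of $M_{k+1}\oplus M'$, where $M'$ is a
subquotient of $M\oplus M_{k+1}$ with $M'[g^{-1}]=0$.
\end{proposition}

\pf Let $j$ be the inclusion of $\{g\ne0\}$ in $X$. On holonomic modules, the
functor $j_!$ dual to $j_*$ is exact and left adjoint to $j^*$
\cite[Chapter 3]{HTT}. Let $\kappa_n:j_!j^*M_n\to M_n$ be the adjunction map. We
claim that one power $s^k$ kills the kernels and cokernels of all $\kappa_n$.
This is Beilinson's key lemma.

Let $m_1,\dots,m_q$ generate $M_1$ over $D$. Then the $m_ig^s$ generate $M_n$
over $D[s]$. The $b$-function lemma \cite{Ber,Ka1} gives a nonzero polynomial $b$
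with $b(s)m_ig^s\in D[s]\,m_ig^{s+1}$ for all $i$. The image of $\kappa_n$
contains $m_ig^{s+l}$ for large $l$, and hence it contains
$b(s)b(s+1)\cdots b(s+l-1)\,m_ig^s$. This product of polynomials vanishes at
$s=0$ to order at most $\deg b$. So $s^{\deg b}$ kills the cokernel. The dual of
$\kappa_n$ is the same map for the dual of $M$, with $s$ replaced by $-s$. This
gives the claim for the kernel.

(i) By adjunction, $\kappa_{n+k}$ factors through $F\to F[g^{-1}]\cong M_{n+k}$.
So the image of $F$ contains $s^kM_{n+k}\cong M_n$.

(ii) Put $n=k+1$, and let $\widetilde M\subset M\oplus M_n$ be the fibre product
of $M$ and $M_n$ over $M_1$. It maps onto $M$. Let $s$ act on $M$ by zero. Since
$j^*\widetilde M=j^*M_n$, adjunction gives a $D[s]$-linear map
$(\psi,\kappa_n):j_!j^*M_n\to\widetilde M$. By exactness of $j_!$, on the source
we have
$$\ker\kappa_n\subset\ker s^k={\rm im}\,s\subset\ker\psi .$$
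So the image $Y$ of $(\psi,\kappa_n)$ projects injectively to $M_n$. Therefore
$\widetilde M$ embeds in $M_n\oplus\widetilde M/Y$. Take $M'=\widetilde M/Y$.
\epf

\noindent{\bf Proof of Theorem \ref{main}.} By Propositions \ref{gr} and
\ref{subs}, $E$ is an exact faithful functor from $\Ql$ to $\Ml$. Its essential
image ${\cal C}$ is closed under direct sums and subquotients.

Let $\phi:EV\to EV'$ be a morphism. Its graph is $EW$ for a subquiver
$W\subset V\oplus V'$. The projection $W\to V$ becomes an isomorphism under the
exact faithful functor $E$, so it is an isomorphism. Thus $W$ is the graph of a
morphism $V\to V'$ that induces $\phi$, and $E$ is full.

We show that every $M\in\Ml$ lies in ${\cal C}$ by induction on the number of
strata in its support. Let $M\ne0$, let $\g$ be a leading vertex of $M$, and let
$g$ be as in 3.2. By Proposition \ref{serre}, each $M_n$ is the direct image of a
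weighted connection on $X_\g$ and lies in $\Ml$. By Proposition \ref{log},
$M_{n+k}\cong EV[g^{-1}]$ for some $V\in\Ql$. So $M_n\in{\cal C}$ for all $n$, by
Proposition \ref{beil}(i). The module $M'$ of Proposition \ref{beil}(ii) lies in
$\Ml$. Its support is contained in that of $M$ and misses $X_\g$, so
$M'\in{\cal C}$ by induction. Since $M$ is a subquotient of $M_{k+1}\oplus M'$,
it lies in ${\cal C}$. \epf

\end{document}
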